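\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\p}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\numberwithin{equation}{thm}

\begin{document}
\title{Flops and the Nonprojective Nash Problem in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Nash \cite{nash} asked whether every closed, connected $n$--manifold is the real locus of a smooth projective variety birational to $\p^n$. The answer is negative for every $n\geq 2$, and the classical counterexamples all have large fundamental groups. Comessatti \cite{com} excluded orientable surfaces of genus at least 2. Koll\'ar \cite{k-proj} reduced the orientable 3--manifolds to a short list. Viterbo and Eliashberg excluded negatively curved manifolds for all $n\geq 3$; see \cite{khar}.

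The situation changes if projectivity is dropped.

\begin{defn}
A closed $n$--manifold is {\it rational} if it is diffeomorphic to $X(\R)$, where $X$ is a smooth, proper, real algebraic space (a real Moishezon manifold) obtained from $\p^n$ by real blow ups and blow downs with smooth centers.
\end{defn}

\begin{thm}\cite{k}\label{kollar}
Every closed, connected 3--manifold is rational.
\end{thm}

In higher dimensions, Mikhalkin \cite{mikh} connected any two closed, connected $n$--manifolds by differentiable blow ups and blow downs, but his theorem does not make these operations algebraic. We show that the mechanism behind (\ref{kollar}) works in every dimension. As a consequence, for homology spheres rationality restricts neither the fundamental group $\pi$ nor the fundamental class in $H_n(\pi,\Z)$.

\begin{thm}\label{main}
Let $\Sigma$ be a smooth integral homology sphere of dimension $n\geq 5$. There is an integral homology sphere $M$ which is rational, together with a map $M\to\Sigma$ of degree 1 which induces an isomorphism of fundamental groups.
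\end{thm}

\begin{cor}
Let $n\geq 5$, and consider the integral homology $n$--spheres which are rational.
\begin{enumerate}
\item Their fundamental groups are exactly the finitely presented groups $\pi$ with $H_1(\pi,\Z)=H_2(\pi,\Z)=0$.
\item Their simplicial volumes are unbounded.
\end{enumerate}
\end{cor}

Indeed, these are the fundamental groups of homology $n$--spheres by \cite{kerv}. Homology $n$--spheres of positive simplicial volume exist by \cite{nw}. Simplicial volume is additive under connected sums, and the source of a degree 1 map has at least the volume of its target.

This does not settle the nonprojective Nash problem for $n\geq 5$. In particular, the map in (\ref{main}) is not claimed to be a homotopy equivalence.

The proof of (\ref{kollar}) builds on \cite{bm}, and its central step is the algebraic realization of certain Dehn surgeries, the topological flops. Our main technical result is the following version of that step. The terms are defined in (\ref{topflop}).

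\begin{thm}\label{flop}
Let $n\geq 4$, let $B\subset S^{n-2}$ be a closed hypersurface and let $j:B\times S^1\times D^2\to S^n$ be an embedding whose core is regularly homotopic to the standard one. Then the topological flop of $S^n$ along $j$ is rational.
\end{thm}

Section 2 deduces (\ref{main}) from (\ref{flop}). For (\ref{flop}) we have to turn $B\times S^1$ into a ruled subvariety of codimension 2 with normal bundle $\OO(-1)^2$. Two difficulties arise which are absent for curves on a threefold.

First, the Zariski closure of an algebraic approximation usually has extra real points. For submanifolds of $\R^n$ these are treated in \cite{ak,ban}, but there one may push them to infinity. In Section 4 we show that on $S^n$ they can be avoided along a regular homotopy. The approximation over the real points of a finite projection used there follows Akbulut and King \cite{ak}.

Second, the complexified circles meet the singular locus of the ruled subvariety. Removing these singularities lowers the degree of the normal bundle. In Section 5 we first apply a birational diffeomorphism which raises this degree by much more than is lost afterwards.

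\section{Surgery on Homology Spheres}

\begin{say}[Topological flops]\label{topflop}
Let $B$ be a closed $(n-3)$--manifold, possibly disconnected, and $j:B\times S^1\times D^2\to S^n$ an embedding. Its {\it core} is its restriction to $B\times S^1\times\{0\}$. Set $\mu=\{1\}\times\partial D^2$ and $\lambda=S^1\times\{1\}$. The {\it topological flop} along $j$ is obtained by cutting out the image and gluing back $B\times(\mbox{solid torus})$, so that $\mu\lambda^2$ bounds a disc in each slice. Note that $\mu\lambda^2$ is the boundary of the M\"obius band $\{(e^{2i\theta},re^{i\theta}):|r|\leq 1\}$. For $n=3$ this is the notion of \cite[Sec.~3]{k}.

If $B\subset S^{n-2}$, the {\it standard} core is $(b,w)\mapsto (b,w)/\sqrt2\in S^n$.
\end{say}

\begin{say}[A model]\label{model}
Let $n\geq 5$ and let $T_0=S^{n-3}\times S^1$ be the standard core for the equator of $S^{n-2}$. It lies in $S^{n-1}$, which gives it a framing, and it bounds $D^{n-2}\times S^1$ there. Let $P^*\subset S^n$ be a regular neighborhood of $T_0\cup (D^{n-2}\times\{1\})$. We use two descriptions of it.

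First, $P^*$ is $T_0\times D^2$ with one handle of index $n-2\geq 3$ attached. Thus $\pi_1(P^*\setminus T_0)=\Z\mu+\Z\lambda$. The flop of $P^*$ along $T_0$ is a manifold $P'$ with $\pi_1(P')=\Z\lambda$, in which $\mu=\lambda^{-2}$.

Second, let $I\subset S^1$ be the complement of a small arc around 1. Then $P^*$ is a regular neighborhood of the unknotted sphere $\partial(D^{n-2}\times I)$ together with an arc joining its two end discs. Surgery along this sphere turns $P^*$ into a handlebody $P$ with two 1--handles, and $\pi_1(\partial P)=\pi_1(P)$ is free on $\mu,\lambda$. Conversely, $P^*$ is obtained from $P$ by surgery along $\mu$. The trace of this surgery embeds in $\R^{n+1}$. This gives stable framings of $P$ and $P^*$ which extend over the trace.
\end{say}

The next result and (\ref{flop}) imply (\ref{main}). Its first two steps follow Kervaire's construction of knots and links with a given group \cite{kerv2}.

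\begin{prop}
Let $\Sigma$ be a homology sphere of dimension $n\geq5$. There is an embedding $j$ as in (\ref{flop}), with $B$ a union of parallel spheres, such that the flop $M$ along $j$ is a homology sphere with a degree 1 map $M\to\Sigma$ inducing an isomorphism on $\pi_1$.
\end{prop}

\begin{proof}
The group $\pi=\pi_1(\Sigma)$ is perfect, so it is generated by finitely many squares $h_1^2,\dots,h_k^2$. Let $\Gamma$ be free on $t_1,\dots,t_k$. The complement of a point in $\Sigma$ is acyclic, hence stably framed. We perform all surgeries compatibly with a stable framing off a point.

{\it Step 1.} The manifold $N_0=\Sigma\,\#\,k(S^1\times S^{n-1})$ has group $\pi*\Gamma$ and a collapsing map to $\Sigma$. Surgery on the loops $[t_i,h_l]$ gives $N_1$, with group $\pi\times\Gamma$, and the map extends over the trace $C$. Since $n\geq5$,
$$H_2(N_1)\cong H_2(C)\cong H_2(C,N_0)\cong\Z^{k^2}.$$
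We have $H_2(\pi\times\Gamma)=0$, so a basis of this group is represented by disjoint embedded 2--spheres. Every element of $\pi_2(\Sigma)$ lifts to a null homologous sphere in $N_1$. Hence our spheres can be chosen null homotopic in $\Sigma$.

Surgery on them gives a manifold $N$. The total trace is a homology cobordism, so $H_*(N)\cong H_*(N_0)$. We also get a degree 1 map $N\to\Sigma$ which induces the projection $\pi_1(N)=\pi\times\Gamma\to\pi$.

{\it Step 2.} Embed disjoint copies $P_i$ of $P$ in $N$ so that
$$\mu_i=t_ih_i^{-2}\quad\mbox{and}\quad\lambda_i=h_i.$$
Twisting the 1--handles if necessary, we may assume that the stable framings agree. Replace each $P_i$ by a copy $P_i^*$ of $P^*$.

The $\mu_i$ form a basis of $H_1(N)$, so the result is a homology sphere. It is simply connected, because the relations $t_i=h_i^2$ make the generators of the perfect group $\pi$ central. Adding a homotopy sphere to $\Sigma$, which does not change its homeomorphism type, we may assume that the result is $S^n$.

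Let $j$ be given by the framed copies of $T_0$ in the $P_i^*$. The stable framing of $P_i^*$ extends over $S^n\setminus\{\mbox{point}\}$. So the inclusion of $P_i^*$ and the model embedding induce homotopic stable framings. They also induce homotopic framings, since $P^*$ retracts to an $(n-2)$--complex. Immersions of $P^*$ in $\R^n$ are classified up to regular homotopy by their framings \cite{hirsch}. Thus the core of $j$ is regularly homotopic to the standard one.

{\it Step 3.} The flop $M$ is obtained from $N$ by replacing each $P_i$ by $P'$. Therefore
$$\pi_1(M)=(\pi\times\Gamma)/\langle\!\langle[\mu_i,\lambda_i],\ \mu_i\lambda_i^2\rangle\!\rangle=\pi.$$
On $P_i$ the map $N\to\Sigma$ factors, up to homotopy, through a circle, with $\mu_i\mapsto-2$ and $\lambda_i\mapsto 1$. This map $\partial P_i\to S^1$ extends over $P'$. We obtain $M\to\Sigma$ of degree 1, inducing the identity of $\pi$.

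By Alexander duality, the homology of the complement of the core in degrees $0<l<n-2$ is freely generated by the $\mu_i$ and the tori $\mu_i\times\lambda_i$. Gluing back attaches 2--cells along $\mu_i\lambda_i^2$, 3--cells along the tori, and cells of dimension at least $n-1$. The $\lambda_i$ are null homologous, so $H_l(M)=0$ for $0<l<n-2$. By Poincar\'e duality, $M$ is a homology sphere.
\end{proof}

\section{Flops}

Identify $\R\p^1$ with $S^1$ by $(t_0:t_1)\mapsto (t_0+it_1)^2/(t_0^2+t_1^2)$. An embedding $j$ identifies the normal planes of its core with $\C$. The pair of normal fields
$$(t_0+it_1)\cdot(1,i)$$
is then an isomorphism from the real bundle $\OO(-1)^2$ to the normal bundle. We call it the {\it M\"obius frame} of $j$. The flop depends only on the core and on the homotopy class of this frame.

\begin{prop}\label{algflop}
Let $X'$ be a smooth, separated, real algebraic space of finite type, birational to $\p^n$, with $X'(\R)=S^n$. Let $B\times\p^1\subset X'$ be a smooth closed subspace with an isomorphism from $\OO(-1)^2$ to its normal bundle. Then the topological flop with this core and this M\"obius frame is rational.
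\end{prop}

\begin{proof}
Blow up $B\times\p^1$. The exceptional divisor is $B\times\p^1\times\p^1$, with normal bundle $\OO(-1,-1)$. A divisor which is a $\p^1$--bundle with normal degree $-1$ on the fibers is the exceptional divisor of a smooth blow up of algebraic spaces \cite[6.11]{artin}, \cite{fn}. So we can contract the other ruling and obtain $X^+$. The new meridians are the boundaries of the M\"obius bands $\OO(-1)\subset\OO(-1)^2$. Hence $X^+(\R)$ is the topological flop.

Nagata compactification \cite{clo} and resolution embed $X^+$ as a dense open subspace of a smooth, proper algebraic space. This adds no real points, since $X^+(\R)$ is compact and dense in the new real locus. Finally, a birational map between smooth, proper algebraic spaces over $\R$ is a composite of smooth blow ups and blow downs \cite[0.3.1]{akmw}.
\end{proof}

\section{Algebraic Approximation of Families of Circles}

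\begin{say}[Notation]
Let $Q\subset\p^{n+1}$ be the quadric $x_1^2+\dots+x_{n+1}^2=x_0^2$ and $Q^0$ its affine part $x_0=1$. Thus $Q(\R)=S^n$.

From now on $B$ is a smooth, affine, real variety of pure dimension $n-3$, with $B(\R)$ compact and Zariski dense, and $Z=B\times\p^1$. We shrink $B$ around $B(\R)$ without further mention. For $b\in B(\R)$ we call $\{b\}\times\C\p^1$ a {\it real fiber} and $\{b\}\times\R\p^1$ a {\it real circle}.

A {\it form} is a homogeneous polynomial in $t_0,t_1$ with coefficients in $\R[B]$ or $\C[B]$. A real form is {\it positive} if it is positive on $B(\R)\times(\R^2\setminus 0)$. Every rational function which is regular on $Z(\R)$ can be written with a positive denominator. Common zeros of forms on a fiber are counted with multiplicity.
\end{say}

\begin{lem}\label{pos}
Suppose that two forms have no common zero on $Z(\R)$ and at most $l$ common zeros on each real fiber. Then the ideal sheaf which they generate contains a positive form of degree $2l$.
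\end{lem}

\begin{proof}
Fix $b\in B(\R)$ and set $t=t_1/t_0$. Near $b$ the zero scheme is finite over $B$ and misses $t=\infty$. By Nakayama's lemma, the ideal locally contains a monic polynomial in $t$ which specializes to the generator of the ideal on the fiber over $b$. Clear denominators and multiply it by its conjugate and by a power of $1+t^2$. We get a form of degree $2l$ in the ideal, which is nonnegative on $Z(\R)$ and positive over $b$. A finite sum of such forms is positive.
\end{proof}

\begin{lem}\label{gen}
Let $y=(y_0,\dots,y_N)$ be real forms of degree $d$ with at most $e<d$ common zeros on each real fiber. Let $G$ be a form which is nonzero on each real fiber. Let $P$ be a general real, or a general complex, homogeneous polynomial of degree $m\geq n$. Then $P(y)$ and $G$ have at most $me+nd$ common zeros on each real fiber.
\end{lem}

\begin{proof}
Fix a real fiber and divide the $y_i$ by their common factor to get $y'$. If the bound fails there, then $P(y')$ vanishes on one of the finitely many subschemes of $(G=0)$ of length $>nd$. Two real linear combinations of the $y'_i$ without common zeros define a map to $\p^1$ of degree at most $d$. The image of the subscheme has length $>n$, so vanishing on it imposes more than $n$ complex linear conditions on $P$. These have real codimension $>n$ on real $P$. Since $\dim B<n$, a general $P$ works on all real fibers.
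\end{proof}

\begin{defn}
Let $F:Z\dashrightarrow Q$ be a real rational map which is regular and an immersion along $Z(\R)$. Let $Z_F\to Q^0$ be the normalization of $Q^0$ in the ring of rational functions of $Z$. By Zariski's main theorem, a neighborhood of $Z(\R)$ in $Z$ is an open subset of $Z_F$.

We call $F$ {\it clean} if the preimage of $S^n$ in $Z_F(\C)$ is $Z(\R)$.

Let $0<\phi<1$. We say that $F$ has {\it defect} $<\phi$ if it is given by real forms $f_0,\dots,f_{n+1}$ of some degree $d$, with $f_0$ positive, which have fewer than $\phi d$ common zeros on each real fiber.
\end{defn}

If $F$ is clean and injective on $Z(\R)$, then the closure of $F(Z)$ has real locus $F(Z(\R))$, and $F$ is a local isomorphism onto this closure at every real point.

\begin{say}[Rotations]\label{rot}
For a plane in $\R^{n+1}$ with orthonormal coordinates $x_1,x_2$, set $w=x_1+ix_2$ and $w^*=x_1-ix_2$. Let $R_\tau$ be the rotation
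$$w\mapsto\frac{1+i\tau}{1-i\tau}\,w,\qquad w^*\mapsto\frac{1-i\tau}{1+i\tau}\,w^*.$$
Let $T$ be the group of rotations of one plane, or of two orthogonal planes. In the second case $\tau$ stands for a pair. Let $p:Q^0\to Y$ be the affine quotient by $T$.

The base locus of the $T$--invariant quadrics on $Q$ consists of 2 points, respectively 4 lines, in the $(n-1)$--dimensional homogeneous space $(x_0=0)$. The closure of $F(Z)$ meets this space in dimension $n-3$. So it misses the base locus after a general small conjugation of $T$. We then say that $T$ is {\it general} for $F$. In this case $pF:Z_F\to Y$ is finite, and
$$\Lambda=(pF)^{-1}(p(S^n))\subset Z_F(\C)$$
is compact.

Assume that $F$ is clean and $T$ is general. Let $\tau\in\R[Z_F]$ omit the values $\pm i$ on $\Lambda$, and let $F'=R_\tau F$ be an immersion on $Z(\R)$. {\it If $F'$ maps the nonreal points of $\Lambda$ to nonreal points, then $F'$ is clean.} Indeed, $pF'=pF$ gives a birational morphism $Z_{F'}\to Z_F$. It sends the points over $S^n$ into $\Lambda$, and it is an isomorphism near $\Lambda$ because $F'$ is regular there.

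To check this condition, embed $Z_F$ in an affine space over $\R$. Since $F$ is a clean immersion, there is a $c>0$ such that
\begin{equation}\label{im1}
|\im F(z)|\geq c\,|\im z|\quad\mbox{on }\Lambda.
\end{equation}
Fix $e_1,\dots,e_s\in\R[Z_F]$, and for $a\in\R^s$ set $F_a=R_{\sum a_le_l}F$. The derivative of $\im F_a(z)$ in $a$ vanishes for real $z$. Hence
\begin{equation}\label{im2}
|\im F_{a'}(z)-\im F_a(z)|\leq C\,|a'-a|\,|\im z|
\end{equation}
for $a'$ near $a$, uniformly on compact sets of pairs $(a,z)$ where $F_a(z)$ is defined. In particular, $F_a$ is clean for all small $a$.
\end{say}

Fix a small round open disc $\Omega\subset S^n$.

\begin{thm}\label{approx}
Let $B(\R)\subset S^{n-2}$ be a nonsingular algebraic hypersurface and $0<\phi<1$. Every immersion $Z(\R)\to\Omega$ which is regularly homotopic to the standard core is a $C^\infty$ limit of clean maps of defect $<\phi$.
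\end{thm}

\begin{proof}
Let $\mathcal C$ be the set of such limits in the space of immersions $Z(\R)\to\Omega$. The standard core is the real locus of a closed subvariety of $Q^0$, and it is given by quadratic forms without common zeros. So its image under a suitable real automorphism of $Q$ lies in $\mathcal C$. A regular homotopy misses a point and can be shrunk into $\Omega$. As $\mathcal C$ is closed, it is enough to prove that it is open.

We use only planes for which $w$ has no zero on $\bar\Omega$. Their rotations span $\mathfrak{so}(n+1)$. So every immersion near $f$ is obtained from $f$ by a sequence of operations $R_{\tau_0}$, where the $\tau_0$ are small smooth functions on $Z(\R)$. It is therefore enough to prove the following claim.

{\it Let $F$ be clean of defect $<\phi$, and let the plane be general for $F$. Suppose that $R_{\sigma\tau_0}F$ is an immersion into $\Omega$ for $0\leq\sigma\leq1$. Then $R_{\tau_0}F\in\mathcal C$.}

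By the Weierstrass theorem we may assume that $\tau_0\in\R[Z_F]$. There is a neighborhood $\mathcal N$ of $Z(\R)$ in $Z_F(\C)$ on which $|\im\tau_0|<1/2$ and
\begin{equation}\label{im3}
|\im R_{\sigma\tau_0(z)}F(z)|\geq c\,|\im z|\quad\mbox{for }0\leq\sigma\leq1.
\end{equation}

Here $Y=\A^{n-1}$ and $p(S^n)$ is the unit ball. Let $e_1,\dots,e_s$ generate $\R[Z_F]$ as an $\R[Y]$--module. The preimage of a small complex neighborhood of a point of the ball splits into pieces, one around each point of the fiber. Consider the function which is $\tau_0$ on the pieces around real points and 0 on the others. It is a combination of the $e_l$ with real analytic coefficients. Patching these functions by a partition of unity on the ball, we obtain smooth real functions $a=(a_l)$ on the ball such that
$$\sum a_l(pF(z))\,e_l(z)=\chi(z)\tau_0(z)\quad\mbox{on }\Lambda.$$
Here $\chi$ takes values in $[0,1]$, equals 1 on $Z(\R)$ and vanishes outside $\mathcal N$.

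By (\ref{im1}) and (\ref{im3}), $|\im F_{a(pF(z))}(z)|\geq c|\im z|$ on $\Lambda$. By (\ref{im2}) a bound of this type persists if we replace the $a_l$ by $C^\infty$ close real polynomials. We get $\tau\in\R[Z_F]$, close to $\tau_0$ on $Z(\R)$, such that $R_\tau F$ is clean.

It remains to correct the defect. Let $F$ be given by forms $f$ of degree $d$ with at most $e<\phi d$ common zeros on real fibers. Set
$$\tau'=\tau+\epsilon P(f)/f_0^m,$$
where $P$ is general of large degree $m$, and $\epsilon\neq0$ is so small that $R_{\tau'}F$ is still clean, by (\ref{im2}). This map is given by forms of degree $2md+O(1)$, the first of which is positive. Here $O(1)$ is independent of $m$ and of the fiber.

By (\ref{gen}), $\tau'$ has degree at least $m(d-e)-O(1)$ on each real fiber. The functions $w\circ F$ and $w^*\circ F$ are nonzero there and have degree at most $d$. So the coordinate $w+w^*$ of $R_{\tau'}F$ has at least $2m(d-e)-O(1)$ poles, coming from $\tau'=\pm i$. Thus the new forms have at most $2me+O(1)$ common zeros, and the defect is $<\phi$ for large $m$.
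\end{proof}

\section{Algebraic Realization of Topological Flops}

We now prove (\ref{flop}). A closed hypersurface of $S^{n-2}$ is the regular zero set of a smooth function, so it is isotopic to a nonsingular algebraic one. We may also assume that $j$ maps into $\Omega$. The number $\phi$ depends only on $n$ and is chosen in (\ref{chart}).

\begin{say}[The ambient variety]
Choose two orthogonal planes such that $\rho_i=w_iw_i^*$ has no zero on $\bar\Omega$ for $i=1,2$. Let $v_1,v_2$ be the vector fields of their rotations. The quotient is $Y=\A^{n-2}$. Its coordinates, denoted by $x$, are $\rho_1$ and the remaining $n-3$ linear coordinates. Set
$$X=(w_1w_1^*=\rho_1s_1^2,\ w_2w_2^*=\rho_2s_2^2)\subset Y\times\p^2\times\p^2.$$
This is a smooth variety containing $Q^0$, and $X(\R)=S^n$. Let $X^0$ be its part over $Y^0=(\rho_1\rho_2\neq0)$. Over $\C$, the functions $x,w_1,w_2$ identify $X^0$ with $Y^0\times\p^1\times\p^1$.
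\end{say}

\begin{say}[Choice of the algebraic core]\label{core}
After a small isotopy, each real circle contains a point where $v_1,v_2$ span the normal plane of the core. Indeed, by transversality this does not fail simultaneously at $n-2$ fixed values of $t$ over any point of $B(\R)$.

By (\ref{approx}), approximate the core by a clean map $F_0$, given by forms of degree $d$, with defect $<\phi$. Move the planes slightly so that they are general for $F_0$. The invariant quadrics then pull back to forms $y$ of degree $2d$ with fewer than $2\phi d$ common zeros on each real fiber.

Let $F=R_\tau F_0$, where $\tau=(\tau_1,\tau_2)$ is small and general in a large finite dimensional space of functions on $Z_{F_0}$. Then $F$ is clean by (\ref{rot}), and $pF=pF_0$. We claim that for $i=1,2$, each real circle contains a point where
$$G_i=(x,w_i,w_i^*)\circ F$$
is a local isomorphism onto the closure of its image.

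Fix a real circle and $n-2$ points on it, with distinct images in $Y$, at which $pF$ is \'etale. Since $Z_{F_0}\to Y$ is finite, the claim fails at such a point $z$ only if $w_i(F(z))=w_i(F(z'))$ for another point $z'$ of the same fiber. This is a nontrivial condition on $\tau_i(z)$. So failure on the whole circle has codimension at least $n-2>\dim B$, which proves the claim.

Use the affine coordinates of $B$ and the functions $t_at_b/(t_0^2+t_1^2)$ as coordinates on $Z$. In these coordinates, write the inverses of $F,G_1,G_2$ on their images as polynomials divided by common denominators $\delta_0,\delta_1,\delta_2$. Taking sums of squares of local denominators, we arrange that $\delta_0\circ F$ is positive on $Z(\R)$, and that $\delta_i\circ G_i$ is nonzero on each real fiber for $i=1,2$. Write the latter as a form $\Delta_i$ divided by a positive form.

Approximate the M\"obius frame, up to a positive factor, by a pair $\xi=(\xi_1,\xi_2)$ of real rational vector fields along $F$. We take them regular on $Z(\R)$ and homogeneous of odd degree in $(t_0,t_1)$. Modulo vectors tangent to $Z$ we have
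$$(v_1,v_2)=\xi V$$
for a $2\times2$ matrix $V$. Dividing $\xi$ by a positive form, we may assume that the entries of $V$ are forms. They have odd degree $\alpha>0$, and $\xi$ has degree $-\alpha$. Set
$$\Delta=\det V,\qquad\Delta^*=\Delta\Delta_1\Delta_2.$$
These forms are nonzero on each real fiber.
\end{say}

\begin{say}[Raising the normal degree]\label{twist}
Let $k$ be large. From now on $c$ denotes various constants which depend only on $n$, and $C$ denotes constants which do not depend on $k$. A form is {\it small} if its degree is at most $c\phi kd+C$.

Let $q_1,q_2$ be complex homogeneous polynomials of degree $k$ in the invariant quadrics, close to $x_0^{2k}$. Define
$$u:\quad x\mapsto x,\qquad w_i\mapsto (q_i/\bar q_i)\,w_i,\qquad w_i^*\mapsto(\bar q_i/q_i)\,w_i^*.$$
This is a real birational map of $X$ which is biregular near $S^n$. Set $F'=u\circ F$ and let $W\subset X$ be the closure of its image. Then $W(\R)=F'(Z(\R))$. We also write $q_i$ for the form $q_i(y)$. The forms $A_i=q_i\bar q_i$ are positive, of degree $4kd$.

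Choose $q_1$ general. By (\ref{gen}) and (\ref{pos}) there is a small positive form $\gamma\in(A_1,\Delta)$, and we may assume that $\deg\gamma\geq\deg\Delta$. The scheme $(\Delta=0)$ is finite and flat over $B$, and on it $\gamma=\beta A_1$ for some section $\beta$. The restriction to this scheme of forms of degree $\deg\gamma$ is a split surjection of $\R[B]$--modules. Using a fixed splitting, set
$$\gamma'=\gamma+\bigl(\mbox{lift of }\beta(A_2-A_1)\bigr).$$
Then $\gamma'A_1-\gamma A_2=\kappa\Delta$ for a form $\kappa$. As $q_2\to q_1$, we have $\gamma'\to\gamma$ and $\kappa\to0$ uniformly on $Z(\R)$. Define
\begin{equation}\label{L}
L=V\begin{pmatrix}\gamma/A_1&0\\0&\gamma'/A_2\end{pmatrix}V^{-1}
=\frac{\gamma}{A_1}\,I+\frac{\kappa}{A_1A_2}\,V\begin{pmatrix}0&0\\0&1\end{pmatrix}\operatorname{adj}V.
\end{equation}

Choose $q_2$ general and so close to $q_1$ that $\gamma'$ is positive and $L$ is close to a positive scalar on $Z(\R)$. The normal frame
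$$\xi'=u_*(\xi L)$$
of $F'$ then defines the same topological flop as $j$. Its degree is
\begin{equation}\label{deg}
\deg\xi'=\deg\gamma-4kd-\alpha.
\end{equation}

By (\ref{gen}), any two of the five forms
\begin{equation}\label{five}
q_1,\quad\bar q_1,\quad q_2,\quad\bar q_2,\quad\Delta^*
\end{equation}
have at most $2\phi kd+C$ common zeros on each real fiber. For a conjugate pair, apply the lemma to the real and imaginary parts. So by (\ref{pos}) each of the ten pairs generates an ideal containing a small positive form.

Let $g$ be the product of these ten forms, of $\gamma\gamma'$, and of a positive form $g_0$. The form $g_0$ is independent of $k$, is divisible by $t_0^2+t_1^2$, and is specified in (\ref{arcs}). Thus $g$ is small and positive. Set $D=(g=0)\subset Z$.
\end{say}

The next step shows that the singularities of $F'$ are controlled by a power of $g$ whose exponent depends only on $n$.

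\begin{say}[Arcs]\label{arcs}
Let $\K$ be the completed field of complex Puiseux series, with its nonarchimedean absolute value. An {\it arc} on a variety is a point with values in the valuation ring, and its reduction is its {\it center}. We evaluate forms on arcs of $Z$ using the normalization $\max(|t_0|,|t_1|)=1$, so their values have absolute value at most 1. \'Etale coordinates identify the arcs with a given center with an open unit polydisc. All balls below are open.

Let $z$ be an arc on $Z$ with $r=|g(z)|>0$. A quantity is {\it tame} if its norm is at most $r^{-c}$. A map is {\it tame near} a point if it is analytic and tame on the ball of radius $r^c$ about the point. Its derivatives of bounded order and its Lipschitz constant are then tame too.

Choose $g_0$ so that, for all such $z$, the following hold.
\begin{enumerate}
\item $F$, $1/(\rho_i\circ F)$, $\xi$ and the inverse of the matrix $(dF,\xi)$ are tame near $z$.
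\item The inversion formula for $F$ in (\ref{core}) is tame near $F(z)$.
\item The inversion formula for $G_i$ is tame near $G_i(z)$ if $|\Delta_i(z)|\geq r$.
\end{enumerate}
This is possible because, apart from the $\Delta_i$, the finitely many denominators involved have no zeros on $Z(\R)$. We take $g_0$ divisible by high powers of them.

On $X^0(\K)$ we use the maximum of the affine distance in $x$ and the chordal distances in $w_1,w_2$. Near $F'(z)$ we use the coordinates $(x,\omega_1,\omega_2)$, where $\omega_i=w_i$ if $|q_i(z)|\leq|\bar q_i(z)|$ and $\omega_i=1/w_i$ otherwise. Near a point with tame coordinates, distance and coordinate distance agree up to a tame factor.
\end{say}

\begin{lem}\label{tame}
For every arc $z$ with $r=|g(z)|>0$:
\begin{enumerate}
\item $F'$ is tame near $z$.
\item For suitable representatives of the normal vectors $\xi'$, the matrix $(dF',\xi')$ and its inverse are tame at $z$.
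\item Every $P\in W(\K)$ at distance $\epsilon<r^c$ from $F'(z)$ equals $F'(z')$ for some $z'$ at distance at most $r^{-c}\epsilon$ from $z$.
\end{enumerate}
Moreover, $F'$ is an open embedding of $Z\setminus D$ into $W$, and $\xi'$ is a regular frame of its normal bundle.
\end{lem}

\begin{proof}
By the choice of $g$, at most one of the forms (\ref{five}) has absolute value $<r$ at $z$. The polynomials $q_i$ have coefficients in $\C$. Hence they have Lipschitz constant at most 1 on vectors of norm at most 1, whatever $k$ is. So $q_i/\bar q_i$ is tame near $pF(z)$ whenever $|\bar q_i(z)|\geq r$, and similarly for its inverse. This proves (1). For the rest there are two cases.

{\it Case A: $|q_i(z)|,|\bar q_i(z)|\geq r$ for both $i$.} Then $u$ is tame near $F(z)$ and $u^{-1}$ is tame near $F'(z)$. The second formula in (\ref{L}) shows that $L$ is tame, and $|\det L|=|\gamma\gamma'/A_1A_2|\geq r$. So (2) follows from (\ref{arcs}.1). The composite of $u^{-1}$ with the inversion formula for $F$ is an inverse of $F'$ which is tame near $F'(z)$. This gives (3).

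{\it Case B: one of these four values is $<r$.} Say it is that of $q_1$ or $\bar q_1$. Then $|\Delta|,|\Delta_2|,|q_2|,|\bar q_2|\geq r$ at $z$. Since
$$\det(dF,v_1,v_2)=\Delta\det(dF,\xi),$$
the differential of $pF'=pF$ has a tame inverse. By the first formula in (\ref{L}), $\xi'$ is represented by
$$\Bigl(\gamma\,\frac{v_1}{A_1},\ \gamma'\,\frac{v_2}{A_2}\Bigr)V^{-1}.$$
Up to a constant, $v_i=\omega_i\,\partial/\partial\omega_i$. Along $F'$, therefore, $v_i/A_i$ is $\partial/\partial\omega_i$ multiplied by $w_i(F)/\bar q_i^{\,2}$ or by $1/(w_i(F)q_i^2)$, according to the choice of $\omega_i$. This factor and its inverse are tame, which proves (2).

To invert $F'$, forget $w_1$, multiply $w_2$ by $\bar q_2/q_2$, and apply the inversion formula for $G_2$. This is tame near $F'(z)$, which proves (3).

At a closed point of $Z\setminus D$ the same formulas give a regular frame and a regular local inverse of $F'$ on $W$. Since $F':Z\dashrightarrow W$ is birational, the last assertion follows.
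\end{proof}

\begin{say}[A chart along $D$]\label{chart}
There is a real rational map
$$S:X\times\A^{n+4}\dashrightarrow X,$$
depending only on $n$, which is regular along $X^0\times\{0\}$, satisfies $S(P,0)=P$, and is a submersion in the second variable there.

To construct it, first apply
$$P\mapsto\frac{(1-v\cdot v)P+2v}{1+v\cdot v},$$
where $v$ is a linear combination of the gradients on $Q^0$ of the $n-2$ coordinates $x$. This map commutes with $T$ and multiplies each $w_i$ by a function of $x$ and the parameters, so it extends to $X^0$. It moves $x\in Y^0$ in all directions. Then apply the Cayley parametrizations of the orthogonal groups of the two conics, which move $w_1,w_2$ in all directions.

Since $S$ is fixed, it is tame near $(F'(z),0)$, and its derivative in the second variable has a tame right inverse.

Let $Z_1=(t_0\neq0)=B\times\A^1$. We may assume that $D\subset Z_1$. Over $Z_1\setminus D$, let $E$ be the $2\times(n+4)$ matrix which expresses the normal part of this derivative of $S$ in the frame $\xi'$. By (\ref{tame}.2), on every arc $E$ is tame and one of its $2\times2$ minors has a tame inverse. So $g^cE$ is regular on $Z_1$, and a bounded power of $g$ is integral over the ideal of its minors.

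By the Brian\c con--Skoda theorem \cite{bs}, if a function on a smooth $l$--fold is integral over an ideal, then its $l$th power lies in that ideal. Cramer's rule now gives a real matrix $\zeta$ such that $E\zeta=I$ and $g^c\zeta$ is regular on $Z_1$. Set
$$\Psi(z,\eta)=S(F'(z),\zeta(z)\eta)\quad\mbox{for }\eta\in\A^2.$$
This map is tame near $(z,0)$, and its derivative there has a tame inverse. By the nonarchimedean inverse function theorem, there is an $a=a(n)$ such that $\Psi$ is injective and \'etale on the ball of radius $r^a$ about $(z,0)$.

Fix $m=m(n)$ much larger than $a$ and than all the constants $c$ above. Since $g$ and $\gamma$ are small, we can choose $\phi=\phi(n)$ such that
$$m\deg g+\deg\gamma\leq 4kd\quad\mbox{for all large }k.$$
Fix such a $k$. The degree (\ref{deg}) is odd. So there is an $l\geq0$ such that, with
$$G=g^m(t_0^2+t_1^2)^l,$$
the frame $G\xi'$ has degree exactly 1. Define
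$$\Phi:Z_1\times\A^2\dashrightarrow X,\qquad\Phi(z,\eta)=\Psi(z,G(z)\eta).$$
Set $H=D\times\A^2$, $W_0=W\setminus F'(Z\setminus D)$ and $X_1=X\setminus W_0$. The closed sets $H$ and $W_0$ have no real points.
\end{say}

\begin{lem}\label{sep}
Consider the arcs $(z,\eta)$ on $Z_1\times\A^2$ which are centered in $H$ and satisfy $g(z)\neq0$.
\begin{enumerate}
\item $\Phi$ is defined and \'etale at their $\K$--points.
\item $\Phi$ is injective on them.
\item If $\Phi(z,\eta)\in W(\K)$, then $\eta=0$.
\item $\Phi(z,\eta)$ does not extend to an arc on $X_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Here $r<1$ and $|G(z)\eta|\leq r^m$. This gives (1), and shows that $\Phi(z,\eta)$ is within $r^{m-c}$ of $F'(z)$.

Suppose that $\Phi(z,\eta)=\Phi(z',\eta')$. By symmetry we may assume that $|g(z')|\leq r$. Then $F'(z')$ is within $r^{m-c}$ of $F'(z)$. By (\ref{tame}.3) and the injectivity of $F'$ off $D$, the arc $z'$ is within $r^{m-2c}$ of $z$. So both $(z,G(z)\eta)$ and $(z',G(z')\eta')$ lie in the ball where $\Psi$ is injective. This proves (2).

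If $\Phi(z,\eta)\in W(\K)$, then by (\ref{tame}.3) it equals $\Psi(z',0)$ for a point $(z',0)$ of that ball. This proves (3).

Suppose that $\Phi(z,\eta)$ extends to an arc on $X$. The $\rho_i^{\pm1}$ are tame, so this point and $F'(z)$ are at distance $<1$ in $Y\times\p^2\times\p^2$. Hence $F'(z)$ extends to an arc on $W$ with the same center. If this center were in $W\setminus W_0\cong Z\setminus D$, then $z$ would be centered outside $D$. This proves (4).
\end{proof}

\begin{say}[Proof of (\ref{flop})]
Consider the points of $(Z_1\times\A^2)\setminus H$ where $\Phi$ is undefined, or is not \'etale, or maps into $W$ although $\eta\neq0$. They form a constructible set. Every point of its closure is the center of an arc lying generically in it. So by (\ref{sep}.1) and (\ref{sep}.3) its closure misses $H$. The closure also misses $(Z_1\setminus D)\times\{0\}$, where $\Phi$ is \'etale and $W$ is smooth. Let $U$ be the complement of this closure. Then
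$$\Phi:U\setminus H\to X_1$$
is an \'etale morphism.

Define an equivalence relation on $X_1\sqcup U$ as follows. Two points outside $H$ are equivalent if they have the same image in $X_1$, and a point of $H$ is equivalent only to itself. By (\ref{sep}.2) and (\ref{sep}.4), the closure of the off-diagonal part contains no pair with a coordinate in $H$. So the relation is closed and \'etale. Its quotient is a smooth, separated, real algebraic space
$$X'=X_1\cup H.$$
It is birational to $Q$, hence to $\p^n$, and $X'(\R)=S^n$.

The closed subvarieties $W\setminus W_0\subset X_1$ and $Z_1\times\{0\}\subset U$ glue to a closed copy of $Z$ in $X'$. Its normal bundle has the frame $G\xi'$ over $Z\setminus D$. On $Z_1$ this is the coordinate frame $\partial/\partial\eta$, so it extends to a frame across $D$. Since it has degree 1, it is an isomorphism
$$\OO(-1)^2\cong N_{Z|X'}.$$
By (\ref{twist}), the corresponding topological flop is the flop along $j$. It is rational by (\ref{algflop}).\qed
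\end{say}

\end{document}
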